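\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\PP}{{\bf P}}
\newcommand{\TT}{{\bf T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fl}{{\rm fl}}
\newcommand{\mult}{{\rm m}}

\begin{document}
\title{Non-flatness of the space of $p$-isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

To study the Hecke operators at $p$ on a Siegel modular variety with good
reduction at $p$, one needs integral models of the Hecke correspondences.
The classical one is the space $p$-Isog of Faltings and Chai ([FC],
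Ch.~VII), which classifies $p$-power isogenies between principally
polarized abelian varieties. It is flat over $\Z_p$ and Cohen--Macaulay for
elliptic curves, by Katz and Mazur [KM]. The same holds in all dimensions
for isogenies of multiplier $p$, where the level is parahoric, by Chai and
Norman [CN2] and G\"ortz [G]. In general the ordinary locus is flat and is
dense in the special fiber ([FC], [We]), so that $p$-Isog is topologically
flat. To our knowledge it has remained open whether it is flat, and whether
it, or the closure of its generic fiber, is Cohen--Macaulay. The last
property is a hypothesis in the construction of trace maps on coherent
cohomology by Fakhruddin and Pilloni [FP], who restrict themselves to
minuscule Hecke operators for want of well-understood models of the others.

The purpose of this paper is to show that the answer to these questions is
negative, for every prime $p$.

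Let us define the schemes in question. Let $k=\overline{\bf F}_p$ and
$W=W(k)$. Let $\A_g$ be the moduli scheme over $W$ of principally polarized
abelian varieties $(A,\lambda)$ of dimension $g$, with a full level
structure of fixed level $\geq 3$ prime to $p$. It is smooth of relative
dimension $d_g=g(g+1)/2$. The part of $p$-Isog of multiplier $p^n$
classifies the isogenies $\alpha:A\to A'$ with $\alpha^*\lambda'=p^n\lambda$.
Passing to the kernel, it becomes the projective $\A_g$-scheme
\begin{equation}\label{1.1}
I_{g,n}=\{(A,H);\ H\subset A[p^n]\ \hbox{finite locally free of order }
p^{ng},\ \hbox{isotropic}\}\ .
\end{equation}
Our main result is the following (Theorem \ref{nonflat}).

\bigskip\noindent
{\bf Theorem A:} {\it For every prime $p$ there is an integer $g_0$ such
that $I_{g,n}$ is not flat over $W$ for all $g\geq g_0$ and all $n\geq 3$.
More precisely, $I_{g,n}$ has an embedded component which is of codimension
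one in the special fiber.}

\bigskip
One may of course replace $I_{g,n}$ by the scheme theoretic closure
$I_{g,n}^\fl$ of its generic fiber. One may also take the closure $Y_{g,n}$
of the part of the generic fiber where $H$ is geometrically isomorphic to
$(\Z/p^n)^g$. This is a model of the Siegel modular variety of level
$\Gamma_0(p^n)$, and it is regular for $g=1$ ([KM]). Neither construction
leads to good singularities in general (Theorem \ref{notCM} and Corollary
\ref{notCM2}).

\bigskip\noindent
{\bf Theorem B:} {\it Let $p$ be a prime and $n\geq 2$. For all
sufficiently large $g$, none of the schemes $I_{g,n}$, $I^\fl_{g,n}$ and
$Y_{g,n}$ is Cohen--Macaulay.}

\bigskip
By the results quoted above, the bound $n\geq2$ is sharp.

The phenomenon is not caused by the polarization. Oort and Mumford [OM]
proved that every finite commutative group scheme over $k$ lifts to
characteristic zero. Madapusi and Mondal ([MM], Remark 7.1.2) note that the
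moduli stack of all finite commutative group schemes of $p$-power order has
a quasi-smooth derived structure. If one bounds the exponent, we obtain the
following result (Theorem \ref{groups}).

\bigskip\noindent
{\bf Theorem C:} {\it Let $p$ be a prime and $n\geq 4$. For all
sufficiently large $r$, the moduli stack of finite locally free commutative
group schemes of order $p^r$ killed by $p^n$ is not flat over $\Z_p$.}

\bigskip
We now describe the proofs of Theorems A and B. Let $z_0$ be a $k$-point of
$I_{h,n}$ of $p$-rank zero, and let $(A',H')$ be the universal object over
its completed local ring $R_0$. For integers
$0\leq c_1\leq\ldots\leq c_f\leq n$, consider the finite $R_0$-scheme
\begin{equation}\label{1.2}
N=\{(x_1,\ldots,x_f);\ x_i\in H'\cap A'[p^{c_i}],\ \ e_{c_j}(x_i,x_j)=1\
\hbox{ for } i<j\}\ ,
\end{equation}
where $e_c$ is the Weil pairing on $A'[p^c]$. Multiplying $z_0$ by $f$
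isogenies of ordinary elliptic curves, whose types are given by the $c_i$,
we get a point $z$ of $I_{h+f,n}$. Let $R$ be its completed local ring. We
prove (Theorem \ref{diagram}):

\bigskip\noindent
{\bf Theorem D:} {\it There are a power series ring $S$ over $R_0$ and a
diagram
$$\Spec R\ \stackrel{\pi}{\longleftarrow}\ \widetilde I\
\stackrel{\phi}{\longrightarrow}\ N\otimes_{R_0}S$$
in which $\pi$ and $\phi$ are finite, flat and surjective.}

\bigskip
Every factorization of the isogeny $z_0$ into isogenies of multiplier $p$,
with kernels $L_1\subset\ldots\subset L_n$, gives a closed subscheme
$\prod_iL_{c_i}$ of $N$. We show that if $f$ is large and this subscheme
lies in the closure of the generic fiber of $N$, then the $L_c$ lift
simultaneously to characteristic zero. But a dimension count with
Moret-Bailly's families of supersingular surfaces shows that three
successive isogenies of multiplier $p$ do not always lift. This gives
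Theorem A. If instead $z_0$ has infinitely many factorizations which do
lift, then $\OO(N)$ modulo torsion needs too many generators to be a
Cohen--Macaulay module. This leads to Theorem B.

Several of the techniques have precedents. Rigidifying a variable subobject
in order to map the moduli space flatly to an explicit scheme, and
analyzing that scheme through filtrations whose steps are killed by the
uniformizer, were used for local models by Pappas and Rapoport ([PR],
\S\S 4, 5). The idea of detecting non-flatness by torsion in high tensor
powers goes back to Auslander [A]. The closest earlier example that we know
is that of Chai and Norman [CN1], who showed that the scheme of
Katz--Mazur full level structures on $\mu_p\times\mu_p$ is not flat.

Our bounds for $g$ and $r$ depend on $p$ and are not explicit. We do not
decide whether $I_{g,2}$ is flat, nor what happens for small $g\geq 2$, nor
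the cases $n=2,3$ of Theorem C.

\bigskip\noindent
{\it Conventions:} A {\it finite group scheme} is commutative, finite
locally free and of $p$-power order. A {\it test ring} is a complete
noetherian local $W$-algebra with residue field $k$. For a $W$-scheme $Y$ we
write $Y^\fl$ for the scheme theoretic closure of the generic fiber. If $Y$
is of finite type, then $\dim\,(Y^\fl\otimes k)\leq\dim Y[1/p]$.

\section{Isogenies and chains of isogenies}\label{chains}

Let $X$ be the $p$-divisible group of a principally polarized abelian
scheme $A$ of dimension $g$. The Weil pairings
$e_n:X[p^n]\times X[p^n]\to\mu_{p^n}$ are perfect and alternating, and for
$c\leq n$ we have
\begin{equation}\label{weil}
e_n(x,y)=e_c(x,p^{n-c}y)\ ,\qquad x\in X[p^c],\ y\in X[p^n]\ .
\end{equation}
A {\it Lagrangian} in $X[p^n]$ is a finite subgroup scheme of order
$p^{ng}$ on which $e_n$ is trivial. The Lagrangians are exactly the kernels
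of the isogenies of multiplier $p^n$ from $A$ to principally polarized
abelian schemes (comp.\ [Mu], \S 23). The generic fiber of $I_{g,n}$ is
finite \'etale over that of $\A_g$, hence smooth of dimension $d_g$.
Concerning the special fiber we recall the following result.

\begin{thm}[{[FC], VII.4; see also [We]}]\label{FC}
The points $(A,H)$ with $A$ ordinary are dense in $I_{g,n}\otimes k$. At
these points $I_{g,n}\to\A_g$ is quasi-finite and flat.
\end{thm}

In particular, $I_{g,n}\otimes k$ is of pure dimension $d_g$, and $I_{g,n}$
is flat over $W$ at the generic points of its special fiber. We shall use
this only for the last assertion of Theorem \ref{nonflat} and for Corollary
\ref{notCM2}.

A {\it chain} of length $n$ in $A$ is a sequence
$0=L_0\subset L_1\subset\ldots\subset L_n$ in which $L_c$ is a Lagrangian
in $A[p^c]$. We construct a family of chains. Let $E$ be a supersingular
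elliptic curve over $k$, let $B=E^2$, and let $B[F^c]$ be the kernel of the
$c$-th iterate of Frobenius. We have $B[F^2]=B[p]$, and the subgroups of
order $p$ of $B[F]\simeq\alpha_p^2$ form a projective line. We use the
following facts ([MB], [KO]). There is a polarization $\mu$ of $B$ with
kernel $B[F]$. It descends to a principal polarization on the family of
quotients of $B$ by the subgroups of order $p$, and the resulting morphism
$\PP^1\to\A_2$ is finite. The same then holds for $B/B[F^c]=B^{(p^c)}$ and
the polarization $\mu^{(p^c)}$, whose pull-back to $B$ is $p^c\mu$.

Let $\TT_n\simeq(\PP^1_k)^{n+1}$ parametrize the sequences
$t=(K_0,\ldots,K_n)$ of subgroups with
\begin{equation}\label{MB}
B[F^c]\subset K_c\subset B[F^{c+1}]\ ,\qquad |K_c|=p^{2c+1}\ .
\end{equation}
Each $A_c=B/K_c$ carries a principal polarization which pulls back to
$p^c\mu$. Hence $A_0\to A_c$ has multiplier $p^c$, and the groups
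$L_c=K_c/K_0$ form a chain of length $n$ in $A_0$. Note that
$pL_c\subset L_{c-1}$, because $pB[F^{c+1}]=B[F^{c-1}]$. Put
$$J=I_{2,1}\times_{\A_2}I_{2,2}\times_{\A_2}I_{2,3}\ .$$

\begin{prop}\label{nolift}
There is a point $t\in\TT_3(k)$ for which $(A_0,L_1,L_2,L_3)$ does not lie
in $J^\fl$.
\end{prop}

\begin{proof}
The generic fiber of $J$ is finite over that of $\A_2$, so
$\dim\,(J^\fl\otimes k)\leq3$. The image of $t$ in $J$ determines the
polarized surfaces $A_0,\ldots,A_3$. Therefore $\TT_3\to J$ has finite
fibers, and its image has dimension $4$.
\end{proof}

\section{Relation to orthogonal systems of torsion points}\label{ortho}

We fix $z_0=(A_0,H_0)\in I_{h,n}(k)$ with $A_0$ of $p$-rank zero, and
integers $0\leq c_1\leq\ldots\leq c_f\leq n$. Put $g=h+f$. Let $A$ be the
product of $A_0$ with $f$ ordinary elliptic curves. Then
\begin{equation}\label{split}
A[p^\infty]=\mu_{p^\infty}^f\times A_0[p^\infty]\times(\Q_p/\Z_p)^f\ .
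\end{equation}
We denote by $\epsilon_1,\ldots,\epsilon_f$ the standard basis of the
\'etale part $(\Z/p^n)^f$ of $A[p^n]$, and normalize (\ref{split}) so that
$e_n(\epsilon_i,u)=u_i$ for $u\in\mu_{p^n}^f$. The Lagrangian
$$\prod_i\mu_{p^{c_i}}\times H_0\times
\langle p^{c_1}\epsilon_1,\ldots,p^{c_f}\epsilon_f\rangle$$
defines a point $z\in I_{g,n}(k)$. Let $R$ and $R_0$ be the completed local
rings of $I_{g,n}$ at $z$ and of $I_{h,n}$ at $z_0$. By the Serre--Tate
theorem ([Ka], 1.2.1) they are the deformation rings of the corresponding
polarized $p$-divisible groups together with their Lagrangians. Let $N$ be
the $R_0$-scheme (\ref{1.2}).

Let $X$ be a polarized deformation of $A[p^\infty]$ over a test ring. It
has a multiplicative part $X^\mult=\mu_{p^\infty}^f$ and a connected part
$X^0$, with $X/X^0=(\Q_p/\Z_p)^f$. If $v\in X[p^n]$ has image
$\sum a_i\epsilon_i$ in the \'etale quotient, then
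\begin{equation}\label{pair}
e_n(v,u)=\prod_iu_i^{a_i}\ ,\qquad u\in X^\mult[p^n]\ .
\end{equation}
The pairings on $X^0$ factor through $X'=X^0/X^\mult$, which is a polarized
deformation of $A_0[p^\infty]$. We write $\overline w\in X'$ for the image
of $w\in X^0$.

Let $D_g$ and $D_h$ be the completed local rings of $\A_g$ at $A$ and of
$\A_h$ at $A_0$. The map $X\mapsto X'$ gives a homomorphism $D_h\to D_g$.
It has a left inverse, given by the split deformations as in
(\ref{split}). Both rings are power series rings over $W$, and the map on
cotangent spaces is injective. Hence $D_g$ is a power series ring over
$D_h$, and
$$S=R_0\,\widehat\otimes_{D_h}D_g$$
is a power series ring over $R_0$ in $d_g-d_h$ variables. It classifies the
pairs $(X,H')$, where $H'\subset X'[p^n]$ is a Lagrangian lifting $H_0$.

If $(X,H)$ is a deformation of $z$, then $H^0/H^\mult\to X'[p^n]$ is a
closed immersion, since this is so over $k$. Its image $H'$ is a Lagrangian
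lifting $H_0$. In this way $R$ becomes an $S$-algebra.

Let $\pi:\widetilde I\to\Spec R$ be the scheme of tuples
$v=(v_1,\ldots,v_f)$ of points of the universal $H$ such that $v_i$ has
image $p^{c_i}\epsilon_i$ in the \'etale quotient. It is a torsor under
$(H^0)^f$. The point $p^{n-c_i}v_i$ lies in $X^0[p^{c_i}]$, and we put
\begin{equation}\label{xi}
x_i=\overline{p^{n-c_i}v_i}\ \in X'[p^{c_i}]\ .
\end{equation}
For $i<j$, formula (\ref{weil}) gives
\begin{equation}\label{key}
e_n(v_i,v_j)^{p^{n-c_i}}=e_n(p^{n-c_i}v_i,v_j)=e_{c_j}(x_i,x_j)\ .
\end{equation}
Since $H$ is isotropic and $x_i\in H'$, we obtain a morphism of $S$-schemes
$$\phi:\widetilde I\to N_S=N\otimes_{R_0}S\ ,\qquad v\mapsto(x_1,\ldots,x_f)\ .$$

\begin{thm}\label{diagram}
The morphisms $\pi$ and $\phi$ are finite locally free of positive constant
degree.
\end{thm}

\begin{proof}
This is clear for $\pi$. Let $P$ be the $S$-scheme of all tuples
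$v\in X[p^n]^f$ such that $v_i$ has image $p^{c_i}\epsilon_i$. It is a
torsor under $X^0[p^n]^f$. Formulas (\ref{xi}) and (\ref{key}) make sense
and hold on $P$. We first claim that
\begin{equation}\label{tildeI}
\widetilde I\ \stackrel{\sim}{\longrightarrow}\
\{v\in P;\ x_i\in H',\ e_n(v_i,v_j)=1\ \hbox{ for all } i,j\}\ .
\end{equation}
Both sides are spectra of test rings. So let $(X,H',v)$ be a point of the
right hand side over a test ring. We have to show that there is a unique
deformation $H\subset X[p^n]$ of the Lagrangian at $z$ which induces $H'$
and contains the $v_i$.

Let $G\subset X^0[p^n]$ be the inverse image of $H'$. It is an isotropic
finite group scheme of order $p^{nh+nf}$. For $w\in G$ we have
$e_n(v_i,w)^{p^{n-c_i}}=e_n(x_i,\overline w)=1$. Hence there is a
homomorphism
$$G\longrightarrow\prod_i\mu_{p^{n-c_i}}\ ,\qquad w\mapsto(e_n(v_i,w))_i\ .$$
By (\ref{pair}) its restriction to $X^\mult[p^n]$ is
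$u\mapsto(u_i^{p^{c_i}})_i$, which is an epimorphism. Therefore its kernel
$K$ is an extension of $H'$ by $\prod_i\mu_{p^{c_i}}$. In particular $K$ is
a finite group scheme of order $p^{nh+\sum c_i}$. It contains the points
$p^{n-c_i}v_i$. Hence
\begin{equation}\label{H}
H=\coprod_{0\leq a_i<p^{n-c_i}}\Big(K+\sum_ia_iv_i\Big)
\end{equation}
is a finite subgroup scheme of order $p^{ng}$. It is isotropic, induces
$H'$, contains the $v_i$ and has the required special fiber. For any other
solution, the connected part is contained in $K$ and has the same order as
$K$; so that solution is also given by (\ref{H}). This proves
(\ref{tildeI}).

The morphism $P\to\prod_iX'[p^{c_i}]$ given by (\ref{xi}) is equivariant
for the epimorphism $X^0[p^n]^f\to\prod_iX'[p^{c_i}]$ given by the same
formula. It is therefore finite and faithfully flat. Let $Q\subset P$ be
the inverse image of $N_S$. By (\ref{key}) there is a morphism
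$$\omega:Q\longrightarrow\Gamma=\prod_{i<j}\mu_{p^{n-c_i}}\ ,\qquad
v\mapsto(e_n(v_i,v_j))_{i<j}\ ,$$
and by (\ref{tildeI}) we have $\widetilde I=\omega^{-1}(1)$. Let
$U=\prod_{i<j}\mu_{p^n}$ act on $Q$ over $N_S$, by adding to $v_j$ the
point $(u_{1j},\ldots,u_{j-1,j},1,\ldots,1)$ of $X^\mult[p^n]$. By
(\ref{pair}),
$$\omega(u\cdot v)=\beta(u)\,\omega(v)\ ,\qquad\hbox{where }\
\beta(u)=(u_{ij}^{p^{c_i}})_{i<j}\ .$$
It follows that the action map $U\times\widetilde I\to Q$ is the base
change along $\omega$ of the faithfully flat homomorphism
$\beta:U\to\Gamma$. Hence $U\times\widetilde I\to N_S$ is faithfully flat.
This morphism is the composite of the faithfully flat projection to
$\widetilde I$ with $\phi$. So $\phi$ is faithfully flat. It is finite, and
its degree is constant because $N_S$ is local.
\end{proof}

\begin{Remark}\label{reduced}
The scheme $N[1/p]$ is reduced. Indeed, $R_0[1/p]$ is regular, because
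$I_{h,n}$ is excellent with smooth generic fiber; and $N[1/p]$ is open and
closed in the finite \'etale $R_0[1/p]$-scheme $\prod_iA'[p^{c_i}][1/p]$.
\end{Remark}

\section{Non-flatness}\label{sectnonflat}

We need a lemma which converts equations for subschemes into equations for
tuples of points. Let $D$ be a noetherian local ring with residue field
$k$, let $G_1,\ldots,G_s$ be finite flat $D$-schemes, and let
$q_1,\ldots,q_s\geq1$. Let $\mathcal H$ be the $D$-scheme of tuples
$\Sigma=(\Sigma_c)$, where $\Sigma_c\subset G_c$ is a closed subscheme
which is locally free of rank $q_c$. We regard a point of
$\prod_c(G_c^{q_c})^m$ as consisting, for each $c$, of $m$ {\it blocks of
type $c$}, each of which is a $q_c$-tuple of points of $G_c$.

\begin{lemma}\label{det}
Let $Z\subset\mathcal H$ be closed, and let $y$ be a $k$-point of the
closed fiber of $\mathcal H$ which is not in $Z$. Then there are an integer
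$m\geq1$, an open neighborhood $\mathcal U$ of $y$ and a function $\Phi$ on
$\prod_c(G_c^{q_c})^m$ with the following properties.

(i) For every field-valued point $\Sigma$ of $\mathcal U$, the restriction
of $\Phi$ to the scheme $\prod_c(\Sigma_c^{q_c})^m$ is not zero.

(ii) Let $x$ be a field-valued point with $\Phi(x)\neq0$. Then each block
of $x$ has pairwise distinct entries. If moreover, for each $c$, all blocks
of type $c$ have the same underlying set $\Sigma_c$, then
$(\Sigma_c)\notin Z$.
\end{lemma}

\begin{proof}
Put $V=\bigotimes_c\wedge^{q_c}\OO(G_c)$. A point $\Sigma$ of $\mathcal H$
defines the rank one quotient
$\ell_\Sigma=\bigotimes_c\wedge^{q_c}\OO(\Sigma_c)$ of $V$. By Pl\"ucker
and Segre this gives a closed immersion
$\mathcal H\to{\rm Proj\ Sym}\,V$. Hence, for some $m\geq1$, there is an
element $\rho\in{\rm Sym}^mV$ which vanishes on $Z$ but not at $y$. Let
$\mathcal U=\{\rho\neq0\}$, and lift $\rho$ to
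$\tilde\rho\in V^{\otimes m}$.

For a finite flat scheme $G$ consider the map
\begin{equation}\label{alt}
\wedge^q\OO(G)\longrightarrow\OO(G)^{\otimes q}=\OO(G^q)\ ,\qquad
a_1\wedge\ldots\wedge a_q\mapsto\det\,(a_i(x_j))\ .
\end{equation}
It is functorial in $G$, and over a field of any characteristic it is
injective. Let $\Phi$ be the image of $\tilde\rho$ under the tensor product
of these maps.

The restriction of $\Phi$ in (i) is the image of
$\rho(\Sigma)\in\ell_\Sigma^{\otimes m}$ under an injective map. This
proves (i). If a block of $x$ has a repeated entry, all the determinants
belonging to that block vanish, and so does $\Phi(x)$. If a block of type
$c$ enumerates the set $\Sigma_c$, then evaluation of (\ref{alt}) on it is
the projection to $\wedge^{q_c}\OO(\Sigma_c)$, followed by a trivialization
of this line which up to sign is independent of the enumeration. So in the
situation of (ii) we have $\Phi(x)=\pm\rho(\Sigma)$, and $\Sigma\notin Z$.
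\end{proof}

\begin{thm}\label{nonflat}
There is an integer $g_0=g_0(p)$ such that, for all $g\geq g_0$ and
$n\geq3$, the $p$-power torsion of the structure sheaf of $I_{g,n}$ has
support of dimension at least $d_g-1$. In particular $I_{g,n}$ is not flat
over $W$. It has an embedded component of dimension $d_g-1$, contained in
the special fiber.
\end{thm}

\begin{proof}
Choose $t\in\TT_3(k)$ as in Proposition \ref{nolift}. Let $D$ be the
completed local ring of $\A_2$ at $A_0$, and let $A'$ be the universal
surface over $D$. We apply Lemma \ref{det} to
$$G_c=A'[p^c],\quad q_c=p^{2c}\quad(c=1,2,3),\qquad
Z=J^\fl\times_{\A_2}\Spec D,\qquad y=(L_1,L_2,L_3)\ .$$
We obtain $m$, $\mathcal U$ and $\Phi$, and we put
$g_0=2+m(p^2+p^4+p^6)$.

Now let $n\geq3$ and $g\geq g_0$. Extend $t$ to a point of $\TT_n(k)$, and
put $z_0=(A_0,L_n)$. Let $f=g-2$. Choose the $c_i$ so that each value
$c=1,2,3$ occurs $mq_c$ times, the remaining $c_i$ being $0$. We are then in
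the situation of section \ref{ortho}, and $\Phi$ restricts to a function on
$N$.

{\it The function $\Phi\in\OO(N)$ is killed by a power of $p$.} By Remark
\ref{reduced} it suffices to show that it vanishes at each geometric point
$x$ of $N$ of characteristic zero. Suppose that $\Phi(x)\neq0$. The entries
of all the blocks of type $c$ are pairwise orthogonal for $e_c$. So they
generate an isotropic subgroup $\Sigma_c$ of $(\Z/p^c)^4$, and
$|\Sigma_c|\leq p^{2c}$. On the other hand, each block has $p^{2c}$
distinct entries. Hence $\Sigma_c$ is a Lagrangian and each block of type
$c$ enumerates it. Thus $(\Sigma_c)$ is a point of $J$ of characteristic
zero, and so lies in $Z$. This contradicts Lemma \ref{det} (ii).

{\it The $R_0$-module $R_0\Phi\subset\OO(N)$ has dimension at least $2$.}
Consider the surface in $\TT_n$ through $t$ on which only $K_0$ and $K_n$
vary. Let $T$ be its completed local ring at $t$, with fraction field
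$\kappa$. The morphism from this surface to $I_{2,n}$ is finite, since
$(A_0,L_n)$ determines $A_0$ and $A_n$. We therefore get a finite
homomorphism $R_0\to T$, and its kernel $\mathfrak p$ satisfies
$\dim R_0/\mathfrak p=2$. Let $(L'_c)$ be the chain over $\kappa$. Then
$(L_1',L_2',L_3')$ is a point of $\mathcal U$, because it specializes to
$y$. Moreover
$$\prod_iL'_{c_i}\subset N\otimes_{R_0}\kappa\ ,$$
because $L'_{c_i}\subset L'_{c_j}\subset L'_n$ for $i<j$, and $L'_{c_j}$ is
isotropic for $e_{c_j}$. By Lemma \ref{det} (i), $\Phi$ is not zero in
$\OO(N)\otimes_{R_0}\kappa$. So $\mathfrak p$ lies in the support of
$R_0\Phi$.

By Theorem \ref{diagram} it follows that the prime $\mathfrak pS$ lies in
the support of the $p$-power torsion of the $S$-module $\OO(\widetilde I)$.
As $\OO(\widetilde I)$ is free over $R$, the same is true of the $p$-power
torsion of $R$. Now $R$ is finite over $S$, and
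$\dim S/\mathfrak pS=2+(d_g-3)$. This proves the first assertion. By
Theorem \ref{FC} the support of the torsion is nowhere dense in the special
fiber, which has pure dimension $d_g$. So this support has an irreducible
component of dimension $d_g-1$. The generic point of that component is an
associated point of $I_{g,n}$, but not a generic point.
\end{proof}

\section{The flat closure}\label{closure}

In this section $n\geq2$. We take $A_0=E^2$ with the product polarization,
where $E$ is supersingular, and $H_0=A_0[F^n]$. We use the notation of
section \ref{ortho} for $z_0=(A_0,H_0)$ and $c_1=\ldots=c_f=1$. Let
$\delta$ be the degree of $\phi$, and put $\Delta=\delta p^{2f}$.

\begin{lemma}\label{lifts}
There are infinitely many Lagrangians $L\subset A_0[p]$ with the following
property. Over the ring of integers $\OO$ of some finite extension of
$W[1/p]$ there are a polarized lifting $A'$ of $A_0$, and Lagrangians
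$L'\subset A'[p]$ and $H'\subset A'[p^n]$ lifting $L$ and $H_0$, such that
$L'\subset H'$ and, on the geometric generic fiber,
\begin{equation}\label{position}
p^{n-1}H'=0\ ,\qquad p^{n-2}H'+L'=A'[p]\ .
\end{equation}
\end{lemma}

\begin{proof}
Fix a lifting $E_1$ of $E$ to $W$, and let $\theta$ be an automorphism of
$E[p]$. By Grothendieck's theorem ([Il], 4.4), every lifting of the
truncated Barsotti--Tate group $E[p]$ comes from a lifting of
$E[p^\infty]$. So there are a lifting $E_2$ of $E$ to $W$ and an
isomorphism $\theta':E_1[p]\to E_2[p]$ which lifts $\theta$. On the generic
fiber, hence everywhere, $\theta'$ raises the Weil pairing to a power
$r(\theta)\in\Fp^\times$. Looking at the special fiber, we see that $r$ is
a well-defined character of ${\rm Aut}(E[p])$.

For $a\in k$ let $\eta_a$ be the composite
$E[p]\to\alpha_p\stackrel{a}{\to}\alpha_p\to E[p]$. Then $\eta_a^2=0$, so
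$(1+\eta_a)^p=1$ and $r(1+\eta_a)=1$. An automorphism of $E[p^\infty]$ of
reduced norm $-1$ has $r=-1$. Hence there are infinitely many $\theta$ with
$r(\theta)=-1$. For such a $\theta$, let $A'=E_1\times E_2$, and let $L$
and $L'$ be the graphs of $\theta$ and $\theta'$. They are Lagrangians.

After a finite extension, choose cyclic subgroups $C_j$ of order $p^{n-2}$
in the generic fibers of the $E_j$, with $\theta'(C_1[p])\neq C_2[p]$ if
$n>2$. Let $H'$ be the closure of $p^{-1}C_1\times p^{-1}C_2$. It is a
Lagrangian containing $A'[p]$. It lifts $H_0$, since $E[F^n]$ is the only
subgroup of order $p^n$ of $E$. On the generic fiber, $p^{n-2}H'$ is
$A'[p]$ if $n=2$ and $C_1[p]\times C_2[p]$ if $n>2$. This gives
(\ref{position}).
\end{proof}

The pair $(A',H')$, together with the split deformation
$X=\mu_{p^\infty}^f\times A'[p^\infty]\times(\Q_p/\Z_p)^f$, defines a
homomorphism $S\to\OO$. We have $L'^f\subset N\otimes_{R_0}\OO$. Its inverse
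image $\phi^{-1}(L'^f)\subset\widetilde I\otimes_S\OO$ is finite and flat
of rank $\Delta$ over $\OO$. By (\ref{tildeI}) its generic fiber is
\'etale, and so has $\Delta$ geometric points.

\begin{lemma}\label{count}
Let $f\geq4$. At least $\Delta/4$ of these points satisfy
$H\simeq(\Z/p^n)^g$.
\end{lemma}

\begin{proof}
Choose a primitive $p^n$-th root of unity, and write $e_n$ additively as
$\langle\ ,\ \rangle$, with values in $\Z/p^n$. Let $(\iota_j)$ be the basis
of $X^\mult[p^n]$ with $\langle\epsilon_i,\iota_j\rangle=\delta_{ij}$. By
(\ref{tildeI}), the points in question are the tuples
$$v_i=p\epsilon_i+y_i+\sum_jm_{ij}\iota_j\ ,\qquad y_i\in A'[p^n],\quad
x_i=p^{n-1}y_i\in L'\ ,$$
subject to
\begin{equation}\label{sym}
p(m_{ij}-m_{ji})=\langle y_i,y_j\rangle\ .
\end{equation}
All fibers of $\phi$ have $\delta$ elements. So the proportion of points
for which the $x_i$ span $L'$ is $(1-p^{-f})(1-p^{1-f})\geq3/4$. We fix
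such $x_i$, and also the $y_i$. Let $\Lambda\subset\Fp^f$ be the space of
linear relations among the $x_i$, and let $\overline m$ be the bilinear
form on $\Fp^f$ with matrix $(m_{ij})$.

If $a\in\Z^f$ reduces into $\Lambda$, then $\sum a_iy_i$ is divisible by
$p$. Since $n\geq2$, it follows from (\ref{sym}) that
$\overline m|_\Lambda$ is symmetric. We may add to $(m_{ij})$ an arbitrary
symmetric matrix, so $\overline m|_\Lambda$ is equidistributed among the
symmetric forms on $\Lambda$. The proportion of non-singular matrices among
the symmetric $l\times l$ matrices over $\Fp$ is
$\prod_{i=1}^{\lceil l/2\rceil}(1-p^{1-2i})$ ([Mac]), which is at least
$1-p/(p^2-1)\geq1/3$. It therefore suffices to show that
$H\simeq(\Z/p^n)^g$ when $\overline m|_\Lambda$ is non-degenerate. Since
$H$ has order $p^{ng}$ and is killed by $p^n$, it is enough to show that
$|p^{n-1}H|\geq p^{g}=p^{2+f}$.

We identify $X^\mult[p]$ with the dual of $\Fp^f$ by means of the basis
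$(p^{n-1}\iota_j)$. Every $w\in H'$ lifts to an element
$w+\sum b_i\iota_i$ of the subgroup $K$ in (\ref{H}), and
$pb_i=-\langle y_i,w\rangle$. Multiplying by $p^{n-1}$, we find that
$p^{n-1}H$ contains $\sum_i\langle y_i,p^{n-2}w\rangle\iota_i$. By
(\ref{weil}) this is the linear form
$a\mapsto e_1(\sum a_ix_i,\,p^{n-2}w)$. By (\ref{position}) we obtain in
this way all the linear forms which vanish on $\Lambda$. Next, $p^{n-1}H$
contains, for each $a\in\Fp^f$, the element
$$\sum_ia_i\,p^{n-1}v_i=\sum_ia_ix_i+\overline m(a,\cdot)\ .$$
Taking $a\in\Lambda$ and using the non-degeneracy, we see that $p^{n-1}H$
contains $X^\mult[p]$. Taking $a$ arbitrary, we see that it also contains
$L'$.
\end{proof}

\begin{thm}\label{notCM}
Let $n\geq2$. There is an integer $g_1=g_1(p,n)$ with the following
property. Let $g\geq g_1$, and let $Y\subset I_{g,n}$ be the scheme
theoretic closure of a union of connected components of the generic fiber.
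If $Y\supset Y_{g,n}$, then $Y$ is not Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $R_0'$ and $S'$ be the quotients of $R_0$ and $S$ by their $p$-power
torsion. By Lemma \ref{lifts} the ring $R_0'$ is not zero. It is reduced of
dimension $4$; let $e$ be its multiplicity. Then $S'$ is a power series
ring over $R_0'$, of dimension $d_g+1$ and of the same multiplicity $e$,
whatever $f$ is. Let $\nu=(p+1)(p^2+1)$ be the number of Lagrangians in
$\Fp^4$. Choose integers $s>8e\nu$ and $b$ with $sp^{-b}\leq1/8$. We put
$g_1=2+sb$, and assume that $f=g-2\geq sb$.

Let $M$ be the ring of the inverse image of $Y$ in $\widetilde I$. It is
free over the completed local ring of $Y$ at $z$, and it is a finite
$S'$-module. We claim that
\begin{equation}\label{lower}
\dim_kM\otimes_Sk\ \geq\ s\Delta/8\ .
\end{equation}
Choose distinct Lagrangians $L_{(1)},\ldots,L_{(s)}$ as in Lemma
\ref{lifts}. For each $j$, take the closure in $\phi^{-1}(L'^f_{(j)})$ of
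the points of the generic fiber counted in Lemma \ref{count}. This closure
is flat over $\OO$ and maps into $Y$. Its special fiber $Z_j$ is therefore
a closed subscheme of both $\Spec\,(M\otimes_Sk)$ and
$\phi^{-1}(L_{(j)}^f)$, of length at least $\Delta/4$.

Let $\mathfrak a_j\subset\OO(N\otimes_{R_0}k)$ be the ideal of functions
which vanish on the schemes $L_{(l)}^f$ for all $l\neq j$. Select $s$
disjoint groups of $b$ variables among the $x_i$. For each $l\neq j$, take
a function of the $l$-th group which vanishes on $L_{(l)}^b$. The product
of these functions lies in $\mathfrak a_j$. The $l$-th factor restricts to
an arbitrary element of the ideal of $(L_{(j)}\cap L_{(l)})^b$ in
$\OO(L_{(j)}^b)$, and this ideal has dimension at least
$(1-p^{-b})p^{2b}$. Hence the image of $\mathfrak a_j$ in $\OO(L_{(j)}^f)$
has dimension at least $(1-p^{-b})^sp^{2f}\geq\frac78p^{2f}$. Since $\phi$
is locally free of degree $\delta$, the ideal $\mathfrak a_j\OO(Z_j)$ has
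colength at most $\Delta/8$, and so has dimension at least $\Delta/8$. The
image of $M\otimes_Sk$ in $\bigoplus_j\OO(Z_j)$ contains
$\bigoplus_j\mathfrak a_j\OO(Z_j)$. This proves (\ref{lower}). In
particular $z\in Y$, and $M$ has dimension $d_g+1$.

Now suppose that $Y$ is Cohen--Macaulay at $z$. Then $M$ is a maximal
Cohen--Macaulay $S'$-module. Let $\mathfrak q$ be a parameter ideal which
is a reduction of the maximal ideal of $S'$; it exists because $k$ is
infinite. By the standard properties of multiplicities ([BH], \S\S 4.6,
4.7),
$$\dim_kM\otimes_Sk\ \leq\ {\rm length}(M/\mathfrak qM)=e(M)=
\sum_{\mathfrak p}e(S'/\mathfrak p)\,{\rm length}(M_{\mathfrak p})\ ,$$
where $\mathfrak p$ runs through the minimal primes of $S'$. Each
$S'_{\mathfrak p}$ is a field of characteristic zero. Over its algebraic
closure, every point of $N$ lies in the $f$-th power of one of the $\nu$
Lagrangians of $A'[p]$. Hence
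${\rm length}(M_{\mathfrak p})\leq\delta\nu p^{2f}$, and
$\dim_kM\otimes_Sk\leq e\nu\Delta$. Since $s>8e\nu$, this contradicts
(\ref{lower}).
\end{proof}

\begin{cor}\label{notCM2}
For $n\geq2$ and $g\geq g_1(p,n)$, the scheme $I_{g,n}$ is not
Cohen--Macaulay.
\end{cor}

\begin{proof}
A Cohen--Macaulay scheme has no embedded points. By Theorem \ref{FC} we
would get $I_{g,n}=I^\fl_{g,n}$, which contradicts Theorem \ref{notCM}.
\end{proof}

\section{Application to finite group schemes}\label{sectgroups}

Let $\mathcal G_r$ be the affine $W$-scheme of commutative and
cocommutative Hopf algebra structures on the free module of rank $p^r$. It
is a $GL_{p^r}$-torsor over the stack of finite group schemes of order
$p^r$. Since finite group schemes in characteristic zero are \'etale, its
generic fiber is smooth of dimension $p^{2r}$. Let
$\mathcal G_{r,n}\subset\mathcal G_r$ be the closed subscheme where the
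group is killed by $p^n$. Its generic fiber is open and closed in that of
$\mathcal G_r$.

Let $\mathcal F\to\mathcal G_8$ be the scheme of triples of finite subgroup
schemes of orders $p^2$, $p^4$ and $p^6$. The following lemma replaces
Proposition \ref{nolift}. We use the chains defined by (\ref{MB}).

\begin{lemma}\label{nolift2}
There are a point $t\in\TT_4(k)$ and a basis of $\OO(G)$, where $G=L_4$,
such that $(G,L_1,L_2,L_3)$ does not lie in $\mathcal F^\fl$.
\end{lemma}

\begin{proof}
Let $M$ be the contravariant Dieudonn\'e module of $B$. It has generators
$m_1,m_2$ with $Fm_i=Vm_i$. Using the basis $F^cm_1,F^cm_2$, we identify
${\rm gr}^c=F^cM/F^{c+1}M$ with $k^2$. Then the maps
$F,V:{\rm gr}^c\to{\rm gr}^{c+1}$ become $\sigma$ and $\sigma^{-1}$, where
$\sigma$ raises the coordinates to the $p$-th power. The group $K_c$ has
Dieudonn\'e module $M/M_c$, where $F^{c+1}M\subset M_c\subset F^cM$
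corresponds to a line $\ell_c\subset k^2$. The group $G$ has Dieudonn\'e
module $\overline M=M_0/M_4$.

Let $U\subset\TT_4$ be the open set where no $\ell_c$ is defined over
${\bf F}_{p^2}$, and let $\widetilde U\to U$ be the torsor of bases of
$\OO(G)$. We have $\dim\widetilde U=p^{16}+5$, while
$\dim\,(\mathcal F^\fl\otimes k)\leq p^{16}$. So it suffices to show that
the fibers of $\widetilde U\to\mathcal F$ have dimension at most $4$. This
follows from two assertions: the isomorphism class of $(G,L_1,L_2,L_3)$
determines $t\in U$ up to finitely many choices, and
$\dim{\rm Aut}(G)\leq4$.

For $t\in U$ we have $\sigma\ell_c\neq\sigma^{-1}\ell_c$, so
$FM_c+VM_c=F^{c+1}M$. Hence
$$\overline M^j:=(F,V)^j\overline M=F^jM/M_4\ ,\qquad 1\leq j\leq4\ .$$
An isomorphism between the modules $\overline M$ belonging to two points of
$U$ therefore induces automorphisms $\gamma_j$ of ${\rm gr}^j=k^2$ for
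$j=1,2,3$. They satisfy
$\gamma_{j+1}=\sigma(\gamma_j)=\sigma^{-1}(\gamma_j)$, so they lie in the
finite group $GL_2({\bf F}_{p^2})$. Now $\sigma\ell_0$ is the image of
$F:\overline M\to{\rm gr}^1$, the line $\sigma^{-1}\ell_4$ is the kernel of
$F:{\rm gr}^3\to\overline M^4$, and $\ell_j\subset{\rm gr}^j$ is determined
by $L_j$ for $j=1,2,3$. This proves the first assertion.

Since $\overline M/\overline M^1=\ell_0$ is a line, $\overline M$ is
generated by a single element $\xi$. The elements $F^2\xi$, $p\xi$,
$V^2\xi$ are linearly dependent in ${\rm gr}^2$. So $\xi$ is killed by an
element $\Psi$ of the Dieudonn\'e ring with
$$\Psi\equiv a_1F^2+a_2p+a_3V^2\pmod{(F,V)^3}\ ,\qquad
(a_1,a_2,a_3)\not\equiv0\pmod p\ .$$
An automorphism of $\overline M$ is determined by the image of $\xi$, which
lies in $\ker\Psi$. The operator $\Psi$ shifts the filtration by two. On
the graded pieces it is given by the additive map
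$a_1\sigma^2+a_2+a_3\sigma^{-2}$ of $k^2$, which has finite kernel. The
graded pieces are $\ell_0$, $k^2$, $k^2$, $k^2$, $k^2/\ell_4$, so the
kernels on them have dimensions at most $0,0,1,2,1$. All of this remains
valid over any perfect extension of $k$. Hence every point of
${\rm Aut}(G)$ is defined over a field of transcendence degree at most $4$
over $k$. This proves the second assertion.
\end{proof}

\begin{thm}\label{groups}
Let $n\geq4$ and let $r$ be sufficiently large. There are an Artin local
$k$-algebra $T$ and a finite group scheme $H$ over $T$, of order $p^r$ and
killed by $p^n$, which is not the base change of any finite group scheme
killed by $p^n$ over a flat $W$-algebra. In particular $\mathcal G_{r,n}$
is not flat over $W$.
\end{thm}

\begin{proof}
Choose $(G,L_1,L_2,L_3)$ and a basis as in Lemma \ref{nolift2}. Let $D$ be
the local ring of $\mathcal G_8$ at this point, let ${\bf G}$ be the
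universal group over $D$, and let ${\bf G}^\vee$ be its Cartier dual. We
apply Lemma \ref{det} to $G_c={\bf G}$, $q_c=p^{2c}$ ($c=1,2,3$) and
$Z=\mathcal F^\fl\times_{\mathcal G_8}\Spec D$. We obtain a function $\Phi$
of variables $x_1,\ldots,x_f\in{\bf G}$; let $c_i$ be the type of $x_i$.

The annihilator $L_c^\perp\subset G^\vee$ has order $p^{8-2c}$. Lift a
basis of $\OO(L_c^\perp)$ to $\OO({\bf G}^\vee)$, and let $\Phi_c$ be the
corresponding determinant (\ref{alt}), in $p^{8-2c}$ new variables
$y_j\in{\bf G}^\vee$. We put $b_j=c$ for these variables. The function
$\Theta(x,y)=\Phi\,\Phi_1\Phi_2\Phi_3$ has the following properties.
\begin{enumerate}
\item[(a)] It is not zero on
$\Spec T_0=\prod_iL_{c_i}\times\prod_jL_{b_j}^\perp$.
\item[(b)] It vanishes at every geometric point of characteristic zero at
which $y_j(x_i)=1$ whenever $b_j=c_i$.
\end{enumerate}
Property (a) holds because the four factors are non-zero functions of
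disjoint sets of variables. For (b), suppose that $\Theta(x,y)\neq0$. The
$y_j$ with $b_j=c$ are distinct, so their common kernel $\Sigma_c$ has
order at most $p^{2c}$. Every block of type $c$ consists of $p^{2c}$
distinct elements of $\Sigma_c$, and hence enumerates it. So
$(\Sigma_c)\in Z$, which contradicts Lemma \ref{det} (ii).

We now construct $H$. Let $x_i$, $y_j$ be the universal points over $T_0$.
Put $u_{ij}=1$ if $c_i\leq b_j$; in that case $y_j(x_i)=1$. If $c_i>b_j$,
adjoin a $p^{b_j}$-th root $u_{ij}$ of $y_j(x_i)$. Then adjoin a
$p^{n-c_i}$-th root of each $u_{ij}$. This gives an Artin local ring $T$,
which is finite and free over $T_0$. Over $T$, let
$$H^0=\{(w,(u_j))\in G\times\textstyle\prod_j{\bf G}_m;\
u_j^{p^{b_j}}=y_j(w)\}\ ,\qquad w_i=(x_i,(u_{ij})_j)\in H^0(T)\ .$$
The group $H^0$ is an extension of $G$ by $\prod_j\mu_{p^{b_j}}$. Since
$p^{c-b}L_c\subset L_b$ for $0\leq b\leq c\leq4$, it is killed by $p^4$,
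and $p^{c_i}w_i=0$. Let $H$ be obtained from $H^0$ by adjoining points
$v_i$ with $p^{n-c_i}v_i=w_i$. In other words, $H$ is the corresponding
extension of $\bigoplus_i\Z/p^{n-c_i}$ by $H^0$. It is killed by $p^n$, its
connected part is $H^0$, and $H^0/H^\mult=G\otimes_kT$. By the choice of
$T$, the character $u_j$ of $H^0$ extends to a character $\chi_j$ of $H$.
Multiplying $H$ by copies of $\Z/p$, we can make its order any sufficiently
large power $p^r$.

Suppose that $H$ comes from a group killed by $p^n$ over a flat
$W$-algebra. Then, for a suitable basis, $H$ is a $T$-point of
$\mathcal G_{r,n}^\fl$. The scheme over $\mathcal G_{r,n}^\fl$ of tuples of
points and characters of the universal group is finite and flat, with
smooth generic fiber. Take its completed local ring at $(H,v,\chi)$ and
adjoin formal variables. We obtain a reduced $W$-flat test ring
$\widetilde T$, a surjection $\widetilde T\to T$, and a lifting
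$(\widetilde H,\tilde v,\tilde\chi)$ with $p^n\widetilde H=0$.

Put $\widetilde G=\widetilde H^0/\widetilde H^\mult$. Lifting the basis of
$\OO(G)\otimes_kT$ to $\OO(\widetilde G)$, we make $\widetilde T$ into a
$D$-algebra. The point $p^{n-c_i}\tilde v_i$ lies in $\widetilde H^0$, and
the character $\tilde\chi_j^{p^{b_j}}$ is trivial on $\widetilde H^\mult$,
since both conditions can be checked over $k$. They define points
$\tilde x_i\in\widetilde G$ and $\tilde y_j\in\widetilde G^\vee$ which lift
$x_i$ and $y_j$. If $b_j=c_i$, then
$$\tilde y_j(\tilde x_i)=\tilde\chi_j(\tilde v_i)^{p^n}=1\ .$$
By (b), $\Theta(\tilde x,\tilde y)=0$ in $\widetilde T$. Hence
$\Theta(x,y)=0$ in $T$. Since $T$ is free over $T_0$, this contradicts (a).
\end{proof}

\begin{thebibliography}{CN2}

\bibitem[A]{A} M.~Auslander, Modules over unramified regular local rings,
Illinois J. Math. 5 (1961), 631--647.

\bibitem[BH]{BH} W.~Bruns, J.~Herzog, Cohen--Macaulay rings, revised
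edition, Cambridge Univ. Press, 1998.

\bibitem[CN1]{CN1} C.-L.~Chai, P.~Norman, Bad reduction of the Siegel
moduli scheme of genus two with $\Gamma_0(p)$-level structure, Amer. J.
Math. 112 (1990), 1003--1071.

\bibitem[CN2]{CN2} C.-L.~Chai, P.~Norman, Singularities of the
$\Gamma_0(p)$-level structure, J. Algebraic Geom. 1 (1992), 251--278.

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, Degeneration of abelian
varieties, Springer, 1990.

\bibitem[FP]{FP} N.~Fakhruddin, V.~Pilloni, Hecke operators and the
coherent cohomology of Shimura varieties, arXiv:1910.03790.

\bibitem[G]{G} U.~G\"ortz, On the flatness of local models for the
symplectic group, Adv. Math. 176 (2003), 89--115.

\bibitem[Il]{Il} L.~Illusie, D\'eformations de groupes de Barsotti--Tate
(d'apr\`es A.~Grothendieck), Ast\'erisque 127 (1985), 151--198.

\bibitem[Ka]{Ka} N.~Katz, Serre--Tate local moduli, in: Surfaces
alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

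\bibitem[KM]{KM} N.~Katz, B.~Mazur, Arithmetic moduli of elliptic curves,
Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

\bibitem[KO]{KO} T.~Katsura, F.~Oort, Families of supersingular abelian
surfaces, Compositio Math. 62 (1987), 107--167.

\bibitem[Mac]{Mac} J.~MacWilliams, Orthogonal matrices over finite fields,
Amer. Math. Monthly 76 (1969), 152--164.

\bibitem[MB]{MBref} L.~Moret-Bailly, Familles de courbes et de
vari\'et\'es ab\'eliennes sur $\PP^1$, I, II, Ast\'erisque 86 (1981),
109--140.

\bibitem[MM]{MM} K.~Madapusi, S.~Mondal, Perfect $F$-gauges and finite flat
group schemes, arXiv:2509.01573.

\bibitem[Mu]{Mu} D.~Mumford, Abelian varieties, Oxford Univ. Press, 1970.

\bibitem[OM]{OM} F.~Oort, D.~Mumford, Deformations and liftings of finite,
commutative group schemes, Invent. Math. 5 (1968), 317--334.

\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, Local models in the ramified case
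I. The EL-case, J. Algebraic Geom. 12 (2003), 107--145.

\bibitem[We]{We} T.~Wedhorn, Congruence relations on some Shimura
varieties, J. reine angew. Math. 524 (2000), 43--71.

\end{thebibliography}

\end{document}
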